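\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{\ell k}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\stp}{s_{\mathrm{top}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof that special $L$-space links are\\ fibered and strongly quasi-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavallo and Liu showed that special $L$-space links are fibered and strongly quasi-positive, and that the converse holds for links with two components. We give a short proof of both statements, in which a short exact sequence takes the place of the spectral sequences and of the case analysis. We also show that the converse fails for every number of components greater than two.
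\end{abstract}

\section{Introduction}

A knot in $S^3$ with a positive $L$-space surgery is fibered and strongly quasi-positive \cite{Ghiggini,Hedden,Ni,OS05}; a second proof is given in \cite{BS}. Both conclusions can fail for an \emph{$L$-space link}, that is, a link whose sufficiently large surgeries are all $L$-spaces. For instance, the two-component unlink is not fibered and the Whitehead link is not strongly quasi-positive. Cavallo and Liu \cite{CL} found a condition on the $H$-function which restores both.

Let $\cL=L_1\cup\dots\cup L_n$ be an oriented $L$-space link in $S^3$. Its $H$-function $H_\cL$, recalled in Section \ref{sec:H}, is defined on the lattice
\[
\bH(\cL)=\prod_{i=1}^n\Big(\Z+\frac{\ell_i}{2}\Big),\qquad \ell_i=\lk(L_i,\cL\setminus L_i).
\]
We write $\bm x\preceq\bm x'$ if $x_i\leq x_i'$ for all $i$, and we set $|\bm x|=x_1+\dots+x_n$. The standard basis vectors are $\bm e_i$, and we put $\bm e_B=\sum_{i\in B}\bm e_i$ and $\bm 1=(1,\dots,1)$.

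Following \cite{CL}, the link is \emph{type (B)} if the zeros of $H_\cL$ form an orthant $\{\bm x\succeq\bm s\}$ with $\bm s\in\bH(\cL)$. It is \emph{special} if, in addition,
\begin{align}
 s_i&=g_3(L_i)+\ell_i/2 &&\text{for all } i,\label{eq1}\\
 H_\cL(\bm s-\bm 1)&=1,\label{eq2}\\
 H_\cL(\bm x)&=H_\cL(\bar{\bm x}) &&\text{whenever } |\bm x|\geq|\bm s|-n,\label{eq3}
\end{align}
where $\bar{\bm x}$ is obtained from $\bm x$ by changing to $\infty$ every coordinate with $x_i\geq s_i$. Examples include $L$-space knots and algebraic links \cite[Proposition 1.1]{CL}. The purpose of this note is to give a simpler proof of the following results, which are Theorems 1.2 and 1.3 of \cite{CL}.

\begin{theorem}[Cavallo--Liu]\label{thm:main}
Every special $L$-space link is fibered and strongly quasi-positive.
\end{theorem}

\begin{theorem}[Cavallo--Liu]\label{thm:two}
For $L$-space links with two components, being special is equivalent to being fibered and strongly quasi-positive.
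\end{theorem}

The genus formula of \cite[Corollary 1.4]{CL} comes with the proof.

\begin{corollary}\label{cor:genus}
A special $L$-space link satisfies
\[
\tau(\cL)=g_3(\cL)+n-1=\sum_i g_3(L_i)+\sum_{i<j}\lk(L_i,L_j).
\]
\end{corollary}

Whether Theorem \ref{thm:two} extends to more components was left open in \cite{CL}. It does not.

\begin{proposition}\label{prop:chain}
For every $n\geq3$, the closure of the braid $\sigma_1^2\sigma_2^2\cdots\sigma_{n-1}^2$ is an $n$-component $L$-space link which is fibered and strongly quasi-positive, but not special.
\end{proposition}

The proof of Theorem \ref{thm:main} in \cite{CL} computes the top groups of $HFL^-$ with the spectral sequence of Gorsky and N\'emethi \cite{GN}. A second spectral sequence, due to Gorsky and Hom \cite{GH}, carries the result over to $\widehat{HFL}$, and a descent through the Alexander filtration \cite[Lemma 4.1]{CL} then determines $\tau$. The proof of Theorem \ref{thm:two} also relies on the computation of $HFL^-$ for the six local shapes of a two-variable $H$-function \cite{Liu2}.

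We replace all of these steps by two observations. First, the complex which computes $HFL^-(\cL,\bm v)$ is a quotient of a complex whose homology has dimension at most one. For a special link and $|\bm v|\geq|\bm s|$, the subcomplex we divide by is acyclic. Second, in a reduced complex the top of $HFL^-$ is just the span of the top generators, so $\widehat{HFL}$ and $\tau$ need no further computation. Apart from the basic properties of link Floer homology, the proof of Theorem \ref{thm:main} quotes the large surgery theorem and two general detection theorems, Theorems \ref{thm:fib} and \ref{thm:sqp} below. All three are also used in \cite{CL}.

The plan of computing the top group and then applying the detection theorems is that of \cite{CL}. So is the use of a direction in which $H_\cL$ is constant, an idea which goes back to \cite{Liu4}. Dividing by one Alexander filtration at a time underlies the iterated cone of \cite{GN} and the rank bound of Y.~Liu \cite[Theorem 1.15]{LiuY}, who credits ideas of Hedden. Reduced complexes are standard, see \cite{Ras}. The whole link Floer complex is now known to be formal for plumbed $L$-space links \cite{BLZ} and for those with two components \cite{CZZ}, though not for all $L$-space links \cite{HSZ}; we do not use these results.

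Section \ref{sec:basics} fixes the notation and restates the detection theorems in terms of a reduced complex. Section \ref{sec:H} recalls the $H$-function and sets up the exact sequence. The results above are proved in Section \ref{sec:proofs}.

\section{Basics of link Floer homology}\label{sec:basics}

\subsection{The link Floer complex}

We work over $\F=\Z/2\Z$. The link Floer complex $C$ of an oriented link $\cL\subset S^3$ is a free $\F[U_1,\dots,U_n]$-module on finitely many \emph{generators} \cite{OSlinks}. Each generator $y$ has a Maslov grading in $\Z$ and an Alexander grading $\bm A(y)\in\bH(\cL)$. The variable $U_i$ lowers these by $2$ and by $\bm e_i$ respectively. The \emph{monomials} $U_1^{a_1}\cdots U_n^{a_n}y$ form an $\F$-basis of $C$.

The differential lowers the Maslov grading by one, and the monomials with $\bm A\preceq\bm x$ span a subcomplex $A^-(\bm x)$. We set
\[
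G(\bm x)=A^-(\bm x)\Big/\sum_{j}A^-(\bm x-\bm e_j),\qquad HFL^-(\cL,\bm x)=H_*(G(\bm x)).
\]
Thus $G(\bm x)$ has as a basis the monomials with $\bm A=\bm x$. Setting all the $U_i$ equal to zero gives a filtered complex $\widehat C$, whose graded pieces have homology $\widehat{HFL}(\cL,\bm x)$.

On $H_*(C)$ and on $H_*(A^-(\bm x))$ all the $U_i$ act as the same map $U$. One has $H_*(C)=\F[U]$, with $1$ in Maslov grading zero, and $H_0(\widehat C)=\F$; see \cite{MO,OSlinks}.

We take $C$ to be \emph{reduced}, meaning that no generator $y'$ appears in the boundary of a generator $y$ with $\bm A(y)=\bm A(y')$. This is arranged by the usual cancellation. If such a pair exists, then the coefficient of $y'$ in $\partial y$ is exactly $1$, because of the Maslov grading. Replacing $y'$ by $\partial y$ is therefore a filtered change of basis. Dividing by the submodule generated by $y$ and $\partial y$ then removes two generators and preserves the filtered homotopy type.

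In a reduced complex the differential of $\widehat C$ strictly lowers $|\bm A|$, and the generators with $\bm A=\bm x$ form a basis of $\widehat{HFL}(\cL,\bm x)$.

\subsection{The top Alexander grading}

Let $\stp$ be the largest value of $|\bm x|$ with $\widehat{HFL}(\cL,\bm x)\neq0$. Equivalently, it is the largest value of $|\bm A|$ on a generator, and we call the generators which attain it \emph{top generators}. The invariant $\tau(\cL)$ of \cite{Cav18} is the least $k$ such that the non-zero class in $H_0(\widehat C)$ is represented by a sum of generators with $|\bm A|\leq k$. We quote the two detection theorems in the form given in \cite{Cav20}.

\begin{theorem}[{\cite{Ghiggini}, \cite[Corollary 1.2]{Ni}}]\label{thm:fib}
A link $\cL\subset S^3$ is fibered exactly when $\bigoplus_{|\bm x|=\stp}\widehat{HFL}(\cL,\bm x)$ has dimension one. In this case $\stp=g_3(\cL)+n-1$.
\end{theorem}

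\begin{theorem}[{\cite{Cav20}, \cite[Section 5]{HR}; \cite{Hedden} for knots}]\label{thm:sqp}
A fibered link $\cL\subset S^3$ is strongly quasi-positive exactly when $\tau(\cL)=\stp$.
\end{theorem}

\begin{lemma}\label{lem:top}
The following hold for every oriented link $\cL\subset S^3$.
\begin{enumerate}[a)]
\item If $|\bm x|\geq\stp$, then the generators with $\bm A=\bm x$ form a basis of $HFL^-(\cL,\bm x)$. In particular, $\stp$ is the largest value of $|\bm x|$ with $HFL^-(\cL,\bm x)\neq0$.
\item The link is fibered and strongly quasi-positive if and only if there is a single top generator, and it appears in a cycle of $\widehat C$ of Maslov grading zero.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Each $U_i$ lowers $|\bm A|$, so the only monomials with $|\bm A|\geq\stp$ are the top generators. There is no differential between them because $C$ is reduced.

b) By Theorem \ref{thm:fib}, being fibered means having a single top generator $y$. It appears in no boundary of $\widehat C$. So if $y$ appears in a cycle of grading zero, then it appears in every representative of the non-zero class in $H_0(\widehat C)$, and $\tau(\cL)=\stp$. Otherwise $\tau(\cL)<\stp$. Now apply Theorem \ref{thm:sqp}.
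\end{proof}

\section{The \texorpdfstring{$H$}{H}-function and \texorpdfstring{$L$}{L}-space links}\label{sec:H}

\subsection{Properties of the \texorpdfstring{$H$}{H}-function}

From now on $\cL$ is an $L$-space link. By the large surgery theorem \cite{MO}, this is equivalent to having $H_*(A^-(\bm x))\cong\F[U]$ for all $\bm x$; see \cite[Proposition 1.11]{LiuY}. The generator of this module lies in Maslov grading $-2H_\cL(\bm x)$, which defines the $H$-function. The complex $A^-(\bm x)$ does not depend on $x_i$ once $x_i$ is large, and $x_i=\infty$ refers to this stable range.

For large $N$ we have $(U_1\cdots U_n)^NC\subset A^-(\bm x)$. Hence inclusion induces a non-zero map $H_*(A^-(\bm x))\to H_*(C)$. This map is injective, because both sides are free of rank one, and so it identifies
\begin{equation}\label{eq:ideal}
H_*(A^-(\bm x))=U^{H_\cL(\bm x)}\F[U]\subset\F[U].
\end{equation}
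Together with the inclusions $U_iA^-(\bm x)\subset A^-(\bm x-\bm e_i)\subset A^-(\bm x)$, this gives the familiar bounds
\begin{equation}\label{eq:growth}
0\leq H_\cL(\bm x)\leq H_\cL(\bm x-\bm e_i)\leq H_\cL(\bm x)+1.
\end{equation}

The next two standard facts are needed only in Subsection \ref{sec:converse}.
\begin{enumerate}[(i)]
\item A sublink $\cL'$ of $\cL$ is an $L$-space link \cite[Lemma 1.10]{LiuY}. If $x_j=\infty$ for the components outside $\cL'$, then $H_\cL(\bm x)=H_{\cL'}(\bm x')$, where $x_i'=x_i-\lk(L_i,\cL\setminus\cL')/2$ \cite[Proposition 3.12]{BG}.
\item The $H$-function of an $L$-space knot $K$ vanishes precisely at the integers $k\geq g_3(K)$ \cite{OSgenus,OS05}.
\end{enumerate}

\subsection{Walls}

We call the quotient
\[
W_i(\bm x)=A^-(\bm x)/A^-(\bm x-\bm e_i)
\]
a \emph{wall}. It has as a basis the monomials with $\bm A\preceq\bm x$ and $A_i=x_i$. By \eqref{eq:ideal}, the map $H_*(A^-(\bm x))\to H_*(W_i(\bm x))$ is onto, and
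\begin{equation}\label{eq:wall}
H_*(W_i(\bm x))=U^{H_\cL(\bm x)}\F[U]\big/U^{H_\cL(\bm x-\bm e_i)}\F[U].
\end{equation}
So the wall is acyclic if $H_\cL(\bm x-\bm e_i)=H_\cL(\bm x)$. Otherwise its homology is one copy of $\F$, in Maslov grading $-2H_\cL(\bm x)$.

For $j\neq i$, the wall $W_i(\bm x-\bm e_j)$ is a subcomplex of $W_i(\bm x)$. Comparing bases, we obtain the exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\sum_{j\neq i}W_i(\bm x-\bm e_j)\longrightarrow W_i(\bm x)\longrightarrow G(\bm x)\longrightarrow0.
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Links which are special}

By the \emph{cube below} $\bm v$ we mean the set of the $2^n$ points $\bm v-\bm e_B$ with $B\subset\{1,\dots,n\}$.

\begin{lemma}\label{lem:cube}
Suppose that $H_\cL$ is constant on each edge of the cube below $\bm v$ which is parallel to $\bm e_i$, except possibly the edge containing $\bm v$. Then the projection $W_i(\bm v)\to G(\bm v)$ is a quasi-isomorphism.
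\end{lemma}

\begin{proof}
By \eqref{eq:ses} we must show that the sum of the subcomplexes $W_i(\bm v-\bm e_j)$, for $j\neq i$, is acyclic. The intersection of those with $j$ in a non-empty set $B$ is $W_i(\bm v-\bm e_B)$, which is acyclic by \eqref{eq:wall} and the hypothesis.

Now, if subcomplexes $X_1,\dots,X_k$ are spanned by subsets of one basis, and they and all their intersections are acyclic, then so is their sum. Indeed, $X=\sum_{j<k}X_j$ and $X\cap X_k=\sum_{j<k}(X_j\cap X_k)$ are acyclic by induction on $k$, and Mayer--Vietoris applies to $X+X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bm v\neq\bm s$ satisfy $|\bm v|\geq|\bm s|$, and choose $i$ with $v_i>s_i$. Every point $\bm x$ of the cube below $\bm v$ has $x_i\geq s_i$ and $|\bm x|\geq|\bm s|-n$. By \eqref{eq3}, the function $H_\cL$ is constant on all the edges of this cube which are parallel to $\bm e_i$. Lemma \ref{lem:cube} and \eqref{eq:wall} give $HFL^-(\cL,\bm v)=0$.

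On the cube below $\bm s$, the function $H_\cL$ equals $0$ at $\bm s$ and $1$ elsewhere: the other values are positive because $\cL$ is type (B), and they are at most $H_\cL(\bm s-\bm 1)=1$ by \eqref{eq:growth}. Lemma \ref{lem:cube}, with $i=1$, and \eqref{eq:wall} give $HFL^-(\cL,\bm s)=\F[U]/U\F[U]=\F$. This group is generated by the image of a cycle $z\in A^-(\bm s)$ of Maslov grading zero.

By Lemma \ref{lem:top} a), we have $\stp=|\bm s|$, there is a single top generator $y$, and $y$ appears in $z$. It still appears in the image of $z$ in $\widehat C$, so Lemma \ref{lem:top} b) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
Theorems \ref{thm:fib} and \ref{thm:sqp} give $\tau(\cL)=g_3(\cL)+n-1=\stp$. We have just seen that $\stp=|\bm s|$, and \eqref{eq1} evaluates $|\bm s|$.
\end{proof}

\subsection{The converse}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:two}]
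One implication is Theorem \ref{thm:main}. For the other, let $\cL=L_1\cup L_2$ be fibered and strongly quasi-positive, and let $\bm s$ be the Alexander grading of its top generator. By Lemma \ref{lem:top}, the group $HFL^-(\cL,\bm s)$ is a copy of $\F$ in Maslov grading zero, and $HFL^-(\cL,\bm x)=0$ for all other $\bm x$ with $|\bm x|\geq|\bm s|$. For $n=2$ the sequence \eqref{eq:ses} reads
\[
0\longrightarrow W_1(\bm x-\bm e_2)\longrightarrow W_1(\bm x)\longrightarrow G(\bm x)\longrightarrow0.
\]

Take $\bm x=\bm s$ first. Walls have no homology in odd gradings, so $H_0(W_1(\bm s))$ maps onto $HFL^-(\cL,\bm s)$. By \eqref{eq:wall}, this forces $H_\cL(\bm s)=0$ and $H_\cL(\bm s-\bm e_1)=1$, and the projection is a quasi-isomorphism. Therefore $W_1(\bm s-\bm e_2)$ is acyclic, that is, $H_\cL(\bm s-\bm 1)=H_\cL(\bm s-\bm e_2)$. Exchanging the two components gives $H_\cL(\bm s-\bm e_2)=1$, and \eqref{eq2} follows. By \eqref{eq:growth}, the function $H_\cL$ vanishes on the orthant $\{\bm x\succeq\bm s\}$.

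Next let $x_1\geq s_1$ and $|\bm x|\geq|\bm s|-2$. For $k\geq1$ the complex $G(\bm x+\bm e_1+k\bm e_2)$ is acyclic. Hence the walls $W_1(\bm x+\bm e_1+k\bm e_2)$ with $k\geq0$ all have the same homology. For large $k$ this homology is zero, because $\bm x+k\bm e_2\succeq\bm s$. Taking $k=0$, we get $H_\cL(\bm x)=H_\cL(\bm x+\bm e_1)$. The same holds with the components exchanged, and iterating proves \eqref{eq3}.

In particular $H_\cL(s_1-1,\infty)=H_\cL(\bm s-\bm e_1)=1$, so $H_\cL$ is positive wherever $x_1<s_1$. Likewise it is positive wherever $x_2<s_2$, and thus $\cL$ is type (B). Finally, $H_\cL(x_1,\infty)$ vanishes precisely when $x_1\geq s_1$. Facts (i) and (ii) then give $s_1=g_3(L_1)+\ell_1/2$, and similarly for $s_2$. This is \eqref{eq1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
The link is a linear chain of unknots $L_1,\dots,L_n$. Any integral surgery on it with all coefficients at least $2$ is a lens space, so it is an $L$-space link. The braid is positive and involves every $\sigma_i$, so its closure is strongly quasi-positive and fibered \cite{Stallings}.

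Suppose the link were special. Then $s_i=\ell_i/2$ by \eqref{eq1}. The sublink $L_1\cup L_3$ is the unlink $\bigcirc_2$, whose $H$-function is $\max(-x_1,0)+\max(-x_2,0)$ \cite[Proposition 3.11]{BG}. Send all the coordinates of $\bm s-\bm 1$ other than the first and the third to $\infty$. By \eqref{eq:growth} and fact (i),
\[
H_\cL(\bm s-\bm 1)\geq H_{\bigcirc_2}(-1,-1)=2,
\]
which contradicts \eqref{eq2}.
\end{proof}

\end{document}
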